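\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ord}{{\mathrm{ord}}}
\newcommand{\lcm}{{\mathrm{lcm}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\CL}{{\mathrm{CL}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}

\begin{document}

\title{Narrow-sense BCH codes of general length\\ and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A BCH code is dually-BCH if its dual is a BCH code with respect to the same root of unity. Let $n=\frac{q^m-1}{\lambda}$, where $m=\ord_n(q)\ge2$. The narrow-sense dually-BCH codes of length $n$ have been classified for $\lambda\mid q-1$, $\lambda=q+1$ and $\lambda=q^s-1$. We prove that one necessary and sufficient condition on the designed distance holds, apart from two small exceptions, whenever $\gcd(n,q-1)>1$, or $\lambda\mid q^s\pm1$ for some $1\le s<m$, or $3\lambda^2<q^{\lfloor m/2\rfloor}$, or $m$ is odd and $n>(13m)^m$. For every length, the number of narrow-sense dually-BCH codes is bounded in terms of $m$ alone, and for each $m$ it is at most nine for all but finitely many $n$. For fixed $q$ and almost all $n$, only the repetition code occurs. Finally, we show that the condition cannot be extended to all lengths: for suitable prime lengths, the dually-BCH codes form an essentially arbitrary pattern.
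\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $n\ge2$ be coprime to $q$. A linear code $\C\subseteq\gf(q)^n$ is \emph{cyclic} if it is invariant under cyclic shifts. Its \emph{dual} $\C^\perp$ is its orthogonal complement for the standard inner product. Put $m=\ord_n(q)$ and fix a primitive $n$-th root of unity $\beta\in\gf(q^m)$. A cyclic code is determined by its \emph{defining set} $T$, which consists of those $i\in\Z_n$ for which $\beta^i$ is a zero of the generator polynomial. This set is a union of \emph{$q$-cyclotomic cosets} $C_x=\{xq^i\bmod n:i\ge0\}$, and the dual has defining set $\Z_n\setminus(-T)$. The least element of a coset is its \emph{leader}.

For $2\le\delta\le n$, the code with defining set $C_b\cup C_{b+1}\cup\cdots\cup C_{b+\delta-2}$ is a \emph{BCH code} with \emph{designed distance} $\delta$. When $b=1$ it is called \emph{narrow-sense} and is written $\C_{(q,n,\delta)}$. Following Gong, Ding and Li \cite{GDL}, a BCH code is \emph{dually-BCH} if its dual is also a BCH code with respect to $\beta$. For $m=1$ the BCH codes are Reed--Solomon codes, and all of them are dually-BCH. We therefore assume $m\ge2$ and write $n=\frac{q^m-1}{\lambda}$.

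The narrow-sense dually-BCH codes have been determined one family at a time, usually with a small lower bound on $m$. The cases $\lambda=1$ and $(q,\lambda)=(3,2)$ were settled in \cite{GDL}. Wang, Wang, Li and Wu \cite{WWLW} settled $\lambda=q+1$ and $\lambda=q-1$. Wang, Xiao and Zheng \cite{WXZ} then treated $\lambda\mid q-1$, and $\lambda=q^s-1$ with $s\mid m$ and $m\ge3s$. Other values of $b$ are studied in \cite{ZLX,LWZ}. Recently, Pu, Liang and Liao \cite{PLL} classified the analogous codes for Galois duals when $\lambda\mid q-1$. They also gave criteria for arbitrary $n$ in terms of defining sets, which do not by themselves identify the admissible $\delta$.

The answers in \cite{GDL,WWLW,WXZ} share one form. Let $\delta_1>\delta_2$ be the two largest coset leaders, and let $\delta^*$ be the least positive integer outside $C_1$. We call $n$ \emph{regular} (for $q$) if $\C_{(q,n,\delta)}$ is dually-BCH exactly when
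\begin{equation}\label{rule}
\delta>\delta_1,\qquad\text{or}\qquad -1\in C_{\delta_1}\ \text{ and }\ (\delta\le\delta^*\ \text{ or }\ \delta>\delta_2).
\end{equation}
The range $\delta>\delta_1$ gives the repetition code. Thus for a regular length, at most two other narrow-sense codes are dually-BCH, namely the largest one and the second smallest one.

The objective of this paper is to find out how far this rule extends. We prove that, apart from $(q,n)=(3,13)$ and $(2,31)$, the length $n$ is regular in each of the following cases.
\begin{itemize}
\item $\gcd(n,q-1)>1$ (Theorem \ref{thm:gcd}). This includes all even $n$, and all $\lambda$ not divisible by $q-1$.
\item $\lambda$ divides $q^s-1$ or $q^s+1$ for some $1\le s<m$ (Theorem \ref{thm:explicit}). Here we also show that $-1\in C_{\delta_1}$ only for $\lambda=1$ and $\lambda=q^{m/4}+1$. This theorem contains the classifications of narrow-sense dually-BCH codes in \cite{GDL,WWLW,WXZ}, and it applies to every $\lambda$ once $m\ge\lambda$.
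\item $3\lambda^2<q^{\lfloor m/2\rfloor}$ (Theorem \ref{thm:small}).
\item $m$ is odd and $n>(13m)^m$ (Theorem \ref{thm:all}).
\end{itemize}
Theorems \ref{thm:all} and \ref{thm:density} also give results that need no hypothesis on the form of $n$. Theorem \ref{thm:universal} disproves the natural guess that all large lengths are regular. None of the necessity proofs uses the value of $\delta_1$.

Section \ref{sec:pre} reformulates the problem. Section \ref{sec:gcd} treats $\gcd(n,q-1)>1$, Section \ref{sec:lambda} the conditions on $\lambda$, and Section \ref{sec:all} arbitrary lengths. Section \ref{sec:end} summarizes the results and states what remains open.

\section{Preliminaries}\label{sec:pre}

The following notation is used throughout.
\begin{itemize}
\item $m=\ord_n(q)\ge2$ and $\lambda=(q^m-1)/n$.
\item $[x]$ is the least nonnegative residue of $x$ modulo $n$, and $X=\{1,\dots,n-1\}$ is identified with $\Z_n\setminus\{0\}$.
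\item $\CL(x)=\min C_x$ and $\mu(x)=\max C_x$ for $x\in X$. Thus $\CL(-x)=n-\mu(x)$.
\item $k$ is the number of cosets in $X$. They are ordered by their leaders, and $T_j$ is the union of the first $j$.
\item $\C^{(j)}$ is the code with defining set $T_j$. So $\C^{(1)}\supset\cdots\supset\C^{(k)}$ are the distinct narrow-sense BCH codes.
\item $c=3$ if $q=2$, and $c=2$ otherwise.
\item $\{\xi\}$ is the fractional part of a real number $\xi$.
\end{itemize}

The repetition code $\C^{(k)}$ is dually-BCH, since its dual has defining set $C_0$. For the other codes we use the next lemma, whose first step is the starting point of \cite{GDL,WWLW}.

\begin{lemma}\label{lem:crit}
For $1\le j<k$ the following are equivalent.
\begin{enumerate}
\item $\C^{(j)}$ is dually-BCH.
\item $-T_j$ is the union of the last $j$ cosets.
\item $T_j=\{x\in X:\mu(x)\le M\}$ for some $M$.
\item $\C^{(k-j)}$ is dually-BCH.
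\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Z_n\setminus(-T_j)$ contains $0$ but not $-1$. A run of consecutive residues whose cosets make up this set must therefore start at $0$. So 1) says that $X\setminus(-T_j)=T_{k-j}$, which is 2). The identity $\CL(-x)=n-\mu(x)$ shows that 2) and 3) are equivalent. Finally, $X\setminus(-T_j)=T_{k-j}$ holds if and only if $X\setminus(-T_{k-j})=T_j$.
\end{proof}

We call $T_j$ a \emph{cut} if these conditions hold and $j\le k/2$. For $j<k$, the code $\C^{(j)}$ is dually-BCH if and only if $T_{\min(j,k-j)}$ is a cut. The set $C_1$ is a cut if and only if $k\ge2$ and $-1\in C_{\delta_1}$. Hence
\[
\text{$n$ is regular if and only if there is no cut other than $C_1$.}
\]
Given a cut $T$, we write $D$ for its largest coset leader, $M=\max T$ and $J=n-M$. Then
\begin{equation}\label{cut}
T=\{x\in X:\CL(x)\le D\}=\{x\in X:\mu(x)\le M\},\qquad T\cap(-T)=\emptyset .
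\end{equation}
Since $J\in -T$, we have $J>D$. If $T\ne C_1$, then $D\ge c$, because no nonzero leader is divisible by $q$.

\begin{lemma}\label{lem:jump}
Let $T$ be a cut. If $1\le y\le J$ and $[y],[2y],\dots,[by]\in T$, then $by\le M$. In particular, $DJ<qn$.
\end{lemma}

\begin{proof}
None of the $J$ integers $M+1,\dots,n$ reduces to an element of $T$, and steps of size $y$ cannot pass over all of them. This proves the first claim. For the second, take $b=D$ and let $y$ be the largest power of $q$ not exceeding $J$.
\end{proof}

As in \cite{WWLW,WXZ}, we pass to $q$-adic expansions by multiplying by $\lambda$. A \emph{word} is an integer $0\le y\le q^m-1$, written with $m$ digits in base $q$, the most significant first. Position $i$ holds the coefficient of $q^i$, and runs of digits are read cyclically. Let $y^+$ and $y^-$ be the largest and smallest rotations of $y$. For $x\in X$ we have $(\lambda x)^+=\lambda\mu(x)$ and $(\lambda x)^-=\lambda\CL(x)$.

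For a cut $T$, put $W=\{\lambda x:x\in T\}$. This set contains $\lambda$ and is closed under rotation, and it contains $c\lambda$ if $T\neq C_1$. By \eqref{cut}, the following hold for $y\in W$ and every nonzero word $z$ divisible by $\lambda$.
\begin{itemize}
\item[(W1)] If $z^+\le y^+$, then $z\in W$.
\item[(W2)] If $z^-\le y^-$, then $z\in W$.
\item[(W3)] The complement $q^m-1-y$ is not in $W$.
\end{itemize}
Since $\lambda$ is coprime to $q$, its digit sum is at least $2$ when $\lambda>1$. Rotating its leading digit to the front gives one more fact, for $s\le m$.
\begin{itemize}
\item[(W4)] If $1<\lambda<q^s$, then $\lambda^+$ exceeds every word that begins with $0$ or with $10^{s-1}$.
\end{itemize}
Here and below, an exponent on a string of digits denotes repetition.

\section{BCH codes of length $n$ with $\gcd(n,q-1)>1$ and their duals}\label{sec:gcd}

We begin with two inequalities that hold for every length.

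\begin{lemma}\label{lem:key}
If $T\ne C_1$ is a cut, then $M\ge n/2$ and $D<n/3$.
\end{lemma}

\begin{proof}
Let $h=\mu(1)$. Then $[ah]\in T$ for $1\le a\le D$. We first show that $Dh\ge n$. Suppose that $Dh<n$, so that $Dh\le M$. The elements of the coset of $D-1+q$ are then the integers
\[
(D-1)[q^i]+[q^{i+1}],\qquad 0\le i<m .
\]
They are at most $Dh\le M$. They exceed $D$, because $D\ge2$ and $[q^i]\ne[q^{i+1}]$. This contradicts \eqref{cut}.

Let $a$ be the least positive integer with $ah\ge n/2$. Then $a\le D$ and $ah<n$. Hence $M\ge ah\ge n/2$.

The $D+1$ residues $[ah]$, $0\le a\le D$, are distinct and lie in $[0,M]$. They do not increase with $a$, since otherwise $[Dh]=Dh$. So, when they are sorted, two neighbours $[ah]<[bh]$ have $a>b$. As $[(a-b)h]\in T$, we get $n-([bh]-[ah])\le M$. These neighbours are therefore at least $J$ apart, and $M\ge J+D-1$. It follows that $n\ge2J+D-1\ge3D+1$.
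\end{proof}

\begin{theorem}\label{thm:gcd}
If $\gcd(n,q-1)>1$, then $n$ is regular. That is, $\C_{(q,n,\delta)}$ is dually-BCH if and only if \eqref{rule} holds.
\end{theorem}

\begin{proof}
Let $d=\gcd(n,q-1)$ and $x=\lfloor d/2\rfloor n/d$. Then $C_x=\{x\}$ and $n/3\le x\le n/2$. For a cut $T\ne C_1$, Lemma \ref{lem:key} would give $\mu(x)\le M$ and $\CL(x)>D$, contrary to \eqref{cut}.
\end{proof}

\begin{example}\label{ex:38}
Let $q=7$ and $n=38$, so that $m=3$ and $\lambda=9$. The two smallest values of $\mu$ come from the cosets $\{1,7,11\}$ and $\{8,12,18\}$. Hence $\delta_1=27$, $\delta_2=20$ and $-1\in C_{\delta_1}$. The code $\C_{(7,38,\delta)}$ is dually-BCH if and only if $\delta=2$ or $21\le\delta\le38$.
\end{example}

\section{BCH codes of length $n=\frac{q^m-1}{\lambda}$ and their duals}\label{sec:lambda}

In this section we first treat the divisors $\lambda$ of $q^s\pm1$, and then all small $\lambda$. We write $Q=q^s$.

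\begin{lemma}\label{lem:zeros}
Let $m=st$ with $t\ge2$, let $\lambda\mid Q-1$, and let $T$ be a cut. Then $y^-<Q^{\lceil t/2\rceil}-1$ for every $y\in W$. In particular, $y$ has $s\lfloor t/2\rfloor$ consecutive zeros.
\end{lemma}

\begin{proof}
Otherwise (W2) puts both $Q^{\lceil t/2\rceil}-1$ and $Q^{\lfloor t/2\rfloor}-1$ in $W$. The complement of the first is a rotation of the second, which contradicts (W3).
\end{proof}

The \emph{gaps} of a word with digits $0$ and $1$ are the cyclic distances between its consecutive ones.

\begin{lemma}\label{lem:half}
Let $m=2s$ and $\lambda\mid Q-1$. If $T$ is a cut, then $T=C_1$, and either $\lambda=1$, or $4\mid m$ and $\lambda=q^{m/4}+1$.
\end{lemma}

\begin{proof}
We claim that every $y\in W$ has only the digits $0$ and $1$, with at most two ones. By Lemma \ref{lem:zeros} we may rotate $y$ so that $y<Q$. If the claim fails, we construct a word $z\equiv y\pmod{Q-1}$ with $z^+<y^+$ and without $s$ consecutive zeros. By (W1), this contradicts Lemma \ref{lem:zeros}.

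\noindent{\bf Case 1:} $y$ has a digit at least $2$. Let $i$ be the lowest position of such a digit, and put $z=y-q^i+q^{i+s}$. The digits of $z$ at $i$ and $i+s$ are nonzero, so $z$ does not have $s$ consecutive zeros. A rotation of $z$ that begins with $0$ or $1$ is less than $y^+$. Any other rotation begins at a position in $[i,s-1]$. It agrees with the corresponding rotation of $y$ until position $i$, where it is smaller. Hence $z^+<y^+$.

\noindent{\bf Case 2:} $y=q^{p_1}+\cdots+q^{p_w}$, where $w\ge3$ and $p_1<\cdots<p_w<s$. Extend the sequence by $p_{i+w}=p_i+s$. Among the differences $p_{i+1}-p_i$ with $1\le i<w$, let $g$ be the smallest and let $p_{j+1}-p_j$ be the largest. Put $I=\{1,3,\dots,2w-1\}$ if $w$ is odd, and
\[
I=\{j\}\cup\{j+1,j+3,\dots,j+w-1\}\cup\{j+w+2,j+w+4,\dots,j+2w-2\}
\]
if $w$ is even. Let $z$ have its ones at the positions $p_i\bmod m$ with $i\in I$. The set $I$ meets each residue class modulo $w$ once, so $z\equiv y\pmod{Q-1}$.

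Apart from the single gap $p_{j+1}-p_j$ when $w$ is even, every gap of $z$ has the form $p_{i+2}-p_i$ or $p_{i+3}-p_i$, and so exceeds $g$. All gaps are at most $s$, so $z$ does not have $s$ consecutive zeros. If all gaps exceed $g$, then $z^+$ begins with $10^g$, while $y$ contains $10^{g-1}1$. Otherwise all $w-1$ differences equal $g$. Then $z^+$ begins with $10^{g-1}10^g$, while $y$ contains $10^{g-1}10^{g-1}1$. In both cases $z^+<y^+$, and the claim is proved.

Applying the claim to $\lambda$, we get $\lambda=1$ or $\lambda=q^g+1$ with $g\ge1$. Suppose that $T\ne C_1$, so that $c\lambda\in W$. If $q\ge3$, then $2\lambda$ has a digit $2$. If $q=2$ and $g\ge2$, then $3\lambda$ has four ones. Both are impossible. There remains $q=2$ and $\lambda\in\{1,3\}$, where the word $3$ lies in $W$. Lemma \ref{lem:zeros} gives $s\ge3$. The word $21=(10101)_2$ then has no adjacent ones, so it lies in $W$ by (W1). This again contradicts the claim. Hence $T=C_1$.

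Finally, let $\lambda=q^g+1$. Since $\ord_\lambda(q)=2g$, we have $2g\mid s$. If $s>2g$, then $q^{s+g}+1$ is a multiple of $\lambda$ whose gaps $s\pm g$ exceed $g$. It lies in $W$ by (W1) and is not a rotation of $\lambda$, which contradicts $T=C_1$. So $m=4g$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $m=st$ with $t=2u+1\ge3$, and let $\lambda\mid Q-1$.
\begin{enumerate}
\item If $\lambda>1$ and $(q,n)\ne(3,13)$, there is no cut.
\item If $\lambda=1$, $s=1$ and $(q,n)\ne(2,31)$, there is no cut other than $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $T$ be a cut. The word $y=Q(\lambda-1)+1$ is divisible by $\lambda$. Its blocks of length $s$ are $0,\dots,0,\lambda-1,1$. Consider a rotation of $y$ that begins with a nonzero digit. If it begins in the block $\lambda-1$, it is smaller than the corresponding rotation of $Q\lambda$. If it begins at the final $1$, it begins with $10^s$, because $t\ge3$. By (W4) and (W1), we obtain $y\in W$.

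The word $y$ has nonzero digits at position $0$ and at some position in $[s,2s-1]$. So it does not have $m-s$ consecutive zeros, and $y^-\ge Q$. Thus $Q-1\in W$ by (W2). By (W1), $W$ contains every nonzero multiple of $\lambda$ without $s$ consecutive digits $q-1$.

Suppose that $Q\ge4$. Put $r=2$ if $q=3$ and $r=1$ otherwise, and let
\[
z=(Q-1-2r)+rQ^u+rQ^{2u}\equiv0\pmod{Q-1}.
\]
If $q\ge4$, the digit $q-1$ occurs at no position congruent to $0$ modulo $s$. If $q\le3$, then $s\ge2$, and it occurs at no position congruent to $1$ modulo $s$. Hence $z\in W$. But $z$ has nonzero digits at positions $0$, $us$ and $2us$, so it does not have $us$ consecutive zeros. This contradicts Lemma \ref{lem:zeros}.

Otherwise $Q=3$ and $\lambda=2$. The word $01^{m-1}$ is even, and so lies in $W$. Lemma \ref{lem:zeros} gives $u=1$, that is, $n=13$.

2) For $q\ge3$ we apply Theorem \ref{thm:gcd}. Let $q=2$ and let $T\ne C_1$ be a cut. Then $3\in W$, and Lemma \ref{lem:zeros} gives $u\ge2$. By (W1), the word $0(01)^u$ is in $W$. Its longest run of zeros has length $2$, so $u=2$ and $n=31$.
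\end{proof}

\begin{lemma}\label{lem:plus}
Let $m=2s$, $\lambda\mid Q+1$ and $\lambda>1$. Then there is no cut.
\end{lemma}

\begin{proof}
Write $Q+1=e\lambda$, so that $n=e(Q-1)$. Since $\ord_n(q)=2s$, we have $e>1$, and hence $\lambda<Q$. Let $T$ be a cut. By (W4), we have $(Q+1)^+<\lambda^+$. So $Q+1\in W$ and $T\ne C_1$. As $q-1\mid n$, Theorem \ref{thm:gcd} forces $q=2$.

One of the words $\lambda,3\lambda\in W$ is congruent to $3$ modulo $4$. By (W1), $W$ contains every nonzero multiple of $\lambda$ without adjacent ones. If $3\mid n$, this applies to $(01)^s=\lambda n/3$, which is a rotation of its complement. This contradicts (W3), so $3\nmid n$. Therefore $s$ is odd and $e\ge5$. Since $2^1+1$ and $2^3+1$ are powers of $3$, we also have $s\ge5$. Thus $n\ge155$.

The word formed by two copies of $0(01)^{(s-1)/2}$ is a multiple of $Q+1$ without adjacent ones, so it lies in $W$. It does not have three consecutive zeros. Hence $J>D\ge2^{m-3}/\lambda>n/8$. Lemma \ref{lem:jump} now gives $n<128$, a contradiction.
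\end{proof}

\begin{theorem}\label{thm:explicit}
Suppose that $\lambda$ divides $q^s-1$ or $q^s+1$ for some $1\le s<m$, and that $(q,n)$ is none of $(2,3)$, $(2,5)$, $(3,13)$, $(2,31)$.
\begin{enumerate}
\item If $\lambda=1$, or if $m=4g$ and $\lambda=q^g+1$, then $\C_{(q,n,\delta)}$ is dually-BCH if and only if
\[
2\le\delta\le c\qquad\text{or}\qquad\delta_2<\delta\le n .
\]
Here $\delta_2=n-q^{m-1}-q^{\lfloor(m-1)/2\rfloor}$ in the first case and $\delta_2=n-q^{3g-1}-q^{g-1}$ in the second.
\item For every other $\lambda$, the code $\C_{(q,n,\delta)}$ is dually-BCH if and only if $\delta_1<\delta\le n$.
\end{enumerate}
For $(2,3)$ and $(2,5)$ every $\delta$ gives a dually-BCH code. For $(3,13)$ the condition is $\delta\in\{3,4\}$ or $\delta\ge8$. For $(2,31)$ it is $\delta\in\{2,3,6,7\}$ or $\delta\ge12$.
\end{theorem}

\begin{proof}
The order $r=\ord_\lambda(q)$ divides $m$. If $r=m$, then $\lambda\mid q^s+1$ and $m=2s$, so Lemma \ref{lem:plus} applies. If $m/r$ is even, then $\lambda\mid q^{m/2}-1$ and Lemma \ref{lem:half} applies. In the remaining case Lemma \ref{lem:odd} applies with $s=r$. Hence $n$ is regular, and there is no cut unless $\lambda$ is as in 1).

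It remains to show that in 1) we have $-1\in C_{\delta_1}$, $\delta^*=c$ and the stated $\delta_2$. The words $\lambda$ and $c\lambda$ have different digit sums, so $\delta^*=c$. For $\lambda=1$, it is known \cite{DFZ} that $\delta_1=n-q^{m-1}=\CL(-1)$ and that $\delta_2$ has the stated value.

Let $m=4g$ and $\lambda=q^g+1$, and put $z=\lambda(1+q^{2g})$. A nonzero word $y$ with $y^+\le z^+$ has digits $0$ and $1$, and all its gaps are at least $g$. Up to rotation, it is either $z$ or one of
\[
1,\qquad 1+q^{g+a},\qquad 1+q^{g+a}+q^{2g+b}\qquad(0\le a\le b\le g).
\]
Modulo $\lambda$, these three words are $1$, $1-q^a$ and $1-q^a+q^b$. Only the second can vanish, and only for $a=0$. So the two smallest values of $\mu$ are $\mu(1)=q^{3g-1}$ and $z^+/\lambda=q^{3g-1}+q^{g-1}$. Subtracting them from $n$ gives $\delta_1=\CL(-1)$ and $\delta_2$.

For $(2,3)$ and $(2,5)$ we have $k=1$. For $(3,13)$ the leaders are $1,2,4,7$, and negation acts by $1\leftrightarrow4$, $2\leftrightarrow7$. For $(2,31)$ they are $1,3,5,7,11,15$, with $1\leftrightarrow15$, $3\leftrightarrow7$, $5\leftrightarrow11$. Lemma \ref{lem:crit} gives the stated ranges.
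\end{proof}

\begin{remark}
The exceptional case $m=4$, $\lambda=q+1$ found in \cite{WWLW} is the member $g=1$ of the family in 1). For $q=2$ and $g=2$ we get $n=51$, and the dually-BCH codes are those with $\delta\in\{2,3\}$ or $\delta\ge18$.
\end{remark}

The next theorem makes no assumption on the order of $q$ modulo $\lambda$.

\begin{theorem}\label{thm:small}
If $\lambda>1$ and $3\lambda^2<q^{\lfloor m/2\rfloor}$, then $n$ is regular.
\end{theorem}

\begin{proof}
Let $s=\lfloor m/2\rfloor$. By Theorems \ref{thm:gcd} and \ref{thm:explicit}, we may assume that $\lambda$ is a multiple of $q-1$ other than $q-1$. Then $\lambda>q$, and so $n<q^{2s}$. Suppose that $T\ne C_1$ is a cut.

For a positive integer $A$, put $\varphi(A)=\max_{i\ge1}\{A/q^i\}$. The maximum is attained at some $i$ with $q^{i-1}\le A$. We claim that $\varphi(\lambda)\ne\varphi(c\lambda)$. If $\{\lambda/q^i\}=\{c\lambda/q^j\}$, then comparing reduced denominators gives $i=j$, and so $q^i\mid c-1$. This forces $q=2$ and $i=1$, with common value $1/2$. But $\varphi(3\lambda)>1/2$ when $q=2$, and the claim follows.

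Denote the words $\lambda,c\lambda\in W$ by $A,B$, in such a way that $\varphi(A)<\varphi(B)$. Then $AB\le q^s-1$. The word $Y=A(1+q^s)$ consists of two blocks, of lengths $m-s$ and $s$, each representing $A$. A rotation $R$ of $Y$ begins with the last $i\ge1$ digits of one block. If the other block has length $s'\ge s$, then
\begin{equation}\label{rot}
\frac{R}{q^m}=\Big\{\frac A{q^i}\Big\}+\frac{A}{q^{i+s'}}+\frac{\lfloor A/q^i\rfloor}{q^m}
<\Big\{\frac A{q^i}\Big\}+\frac{A}{q^i(q^s-1)}\le\Big\{\frac A{q^i}\Big\}+\frac1{q^iB}.
\end{equation}
Write $\varphi(B)=\{B/q^j\}$ with $q^{j-1}\le B$. The difference $\varphi(B)-\{A/q^i\}$ is a positive multiple of $q^{-\max(i,j)}$, so it is at least $1/(q^iB)$. Hence $R<q^m\varphi(B)\le B^+$. By (W1), we get $Y\in W$.

We now bound $R$ from below, using the equality in \eqref{rot}. If $q^i>A$, then $R\ge Aq^{m-i}\ge\lambda q^s$. If $q^i\le A$, then $q\nmid A$ gives $R\ge q^{m-i}\ge q^m/A>\lambda q^s$. Thus $Y^-\ge\lambda q^s$ and $J>D\ge q^s$. Lemma \ref{lem:jump} with $y=q^s$ gives $q^{2s}\le Dq^s<n$, a contradiction.
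\end{proof}

\section{BCH codes of arbitrary length and their duals}\label{sec:all}

We now make no assumption on $\lambda$. Two lemmas are needed.

\begin{lemma}\label{lem:lcm}
Every cut satisfies $n<2mJ$ and $D<m\cdot\lcm(1,2,\dots,\lfloor n/J\rfloor)$.
\end{lemma}

\begin{proof}
The set $X\setminus(-T)=\{x\in X:\CL(x)<J\}$ contains at least half of $X$. So $n-1\le2m(J-1)$, which gives the first claim.

Put $K=\lfloor n/J\rfloor$ and $S=\lcm(1,\dots,K)$, and suppose that $D\ge mS$. Let $h\in C_1$. Two of the residues $[ah]$, $0\le a\le K$, are at cyclic distance at most $n/(K+1)<J$. So there is $1\le a\le K$ with $[ah]<J$ or $[ah]>M$. Since $[ah]\in T$, we have $1\le[ah]<J$. Lemma \ref{lem:jump} gives $(mS/a)[ah]\le M$. Hence $[Sh]=(S/a)[ah]$ and $1\le[Sh]\le M/m$.

It follows that $x=\sum_{h\in C_1}[Sh]$ lies in $X$. It satisfies $qx\equiv x\pmod n$, so $\gcd(n,q-1)>1$. Theorem \ref{thm:gcd} then gives $D=1$, a contradiction.
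\end{proof}

\begin{lemma}\label{lem:approx}
Let $E$ be a subgroup of $\Z_P^*$, where $P\ge2$. Suppose that for every prime $p\mid m$, some $p$ elements of $E$, not necessarily distinct, have sum $0$. Let $a$ and $N$ be positive integers with $n>N^m$. Then there is an integer $x$ such that, modulo $1$, each $xq^i/n$ is at distance less than $m/(2N)$ from the set $\{ae/P:e\in E\}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of functions $v:\Z_m\to\Z$ with $v(i+1)\equiv qv(i)\pmod n$ for all $i$. It is invariant under shifts. Two of the $n$ points $([xq^i]/n)_i\in[0,1)^m$ lie in the same cube of a grid of side $1/N$. Their difference yields a nonzero $v\in\Lambda$ with $|v(i)|<n/N$ for all $i$.

For some $r\mid m$, the Fourier transform of $v$ is nonzero at a primitive $r$-th root of unity. As $v$ is integer valued, it is nonzero at all of them. So the real span $V$ of the $m$ shifts of $v$ contains every real function that is a linear combination of the functions $i\mapsto\zeta^i$, with $\zeta$ of order $r$.

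For each prime power $p^b$ exactly dividing $r$, choose integers $e_0,\dots,e_{p-1}$ with residues in $E$ and with sum exactly $0$. Define a function $f_p$ of period $p^b$ by
\[
f_p(i+jp^{b-1})=e_j\qquad(0\le i<p^{b-1},\ 0\le j<p).
\]
It sums to zero on each coset of $p^{b-1}\Z/p^b\Z$, so its Fourier expansion involves only roots of unity of order $p^b$. The product $f=\prod_{p\mid r}f_p$, which is $1$ if $r=1$, therefore lies in $V$. Its values are integers with residues in $E$.

Write $(an/P)f$ as a real combination of the $m$ shifts of $v$, and round each coefficient to a nearest integer. This gives $v'\in\Lambda$ with $|v'(i)-anf(i)/P|<mn/(2N)$ for all $i$. Take $x=v'(0)$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $m\ge2$, and suppose that $\C^{(j)}$ is dually-BCH, where $1\le j<k$.
\begin{enumerate}
\item For every $n$, we have $\min(j,k-j)<m\cdot\lcm(1,2,\dots,2m-1)$.
\item If $m$ is odd and $n>(13m)^m$, then $\min(j,k-j)=1$. Thus $n$ is regular.
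\item There is $n_0(m)$, independent of $q$, such that $\min(j,k-j)\le4$ for all $n>n_0(m)$. For these lengths, at most nine narrow-sense BCH codes are dually-BCH.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $T=T_{\min(j,k-j)}$ is a cut, and $\min(j,k-j)\le D$. So 1) follows from Lemma \ref{lem:lcm}.

2) Take $P=13$ and $E=\{1,3,9\}$. The identities
\[
13=1+3+9=1+1+1+1+9=1+1+1+1+3+3+3
\]
give zero sums of lengths $3$, $5$ and $7$. Adding pairs of copies of the first gives every odd length at least $3$. Moreover, $2E=\{2,5,6\}$. Lemma \ref{lem:approx} with $a=2$ and $N=13m$ gives a coset contained in the interval $(3n/26,\,n/2)$.

If $T\ne C_1$, this coset lies in $T$ by Lemma \ref{lem:key}. So $J>D>3n/26$ and $\lfloor n/J\rfloor\le8$. Lemma \ref{lem:lcm} gives $D<840m$, whence $n<7280m$. This is impossible for $m\ge3$ and $n>(13m)^m$.

3) Suppose the statement fails. Then there is a sequence of pairs $(q,n)$ with the same $m$ and with $n\to\infty$, each having a cut with $D\ge5$. By Lemma \ref{lem:lcm}, the sizes $|T|\le mD$ are bounded. Passing to a subsequence, we may assume that $M/n\to\theta$ and $[q^i]/n\to w_i$ for $0\le i<m$. Lemma \ref{lem:key} gives $\theta\ge1/2$.

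Apply Lemma \ref{lem:approx} with $P=3$, $E=\{1,2\}$ and $a=1$. For every $\varepsilon>0$ and all large $n$, it gives $x\in X$ such that $\mu(x)$ and $\mu(-x)$ are both less than $(2/3+\varepsilon)n$. Since $x$ and $-x$ are not both in $T$, we get $\theta\le2/3$. For $1\le a\le5$ we have $[aq^i]\le M$, and therefore
\begin{equation}\label{lim}
[aq^i]/n\to\{aw_i\}\le\theta .
\end{equation}

We claim that for some $a\in\{2,3\}$, the strict inequality $\{aw_i\}<\theta$ holds for all $i$.

\noindent{\bf Case 1:} $\theta<2/3$. Take $a=2$. If $w_i\ge1/2$, then $\{2w_i\}\le2\theta-1<\theta$. If $w_i<1/2$, then \eqref{lim} gives $2w_i\le\theta$. So $3w_i<1$, and \eqref{lim} gives $3w_i\le\theta$. Hence $2w_i<\theta$.

\noindent{\bf Case 2:} $\theta=2/3$. Take $a=3$. If $\{3w_i\}=2/3$, then $w_i$ is $2/9$, $5/9$ or $8/9$. These values violate \eqref{lim} for the multipliers $4$, $5$ and $1$, respectively.

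Put $w_i'=\{aw_i\}\in[0,\theta)$. By the pigeonhole principle, there are infinitely many positive integers $b$ for which all $(b-1)w_i'$ are as close to integers as we wish. Hence there are infinitely many $b$ such that $0<\{bw_i'\}<\theta$ whenever $w_i'>0$. Fix such a $b$. If $w'_i>0$, then $[baq^i]/n\to\{bw_i'\}$. If $w_i'=0$, then $[baq^i]=b[aq^i]$ for large $n$, and $[baq^i]/n\to0$. So $\mu(ba)\le M$ and $ba\in T$ for all large $n$. As there are infinitely many such $b$, we get $|T|\to\infty$, a contradiction.
\end{proof}

We next fix $q$ and let $n$ vary.

\begin{theorem}\label{thm:density}
Fix $q$. For all $n$ coprime to $q$ outside a set of natural density zero, $\C_{(q,n,\delta)}$ is dually-BCH if and only if $\delta_1<\delta\le n$.
\end{theorem}

\begin{proof}
Fix $P\ge2$. Suppose that $n$ has a cut and a prime factor $p\le P$. The nonzero multiples of $n/p$ form a union of cosets that is closed under negation, so they do not all lie in $T$. By \eqref{cut}, we get $M<n-n/p$. Hence $\{q^i/n\}\le1-1/P$ for all $i\ge0$.

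If $q^K\le n<q^{K+1}$, it follows that $n/q^K$ belongs to
\[
F=\{\xi\in[1,q]:\{q^i/\xi\}\le1-1/P\ \text{ for all }i\ge0\}.
\]
The set $F$ is compact. It has measure zero, since $1/\xi$ is not normal in base $q$ for $\xi\in F$. It can therefore be covered by finitely many intervals of arbitrarily small total length. So there are $o(q^K)$ such $n$ in $[q^K,q^{K+1})$, and these $n$ have density zero.

The integers with no prime factor at most $P$ have density $\prod_{p\le P}(1-1/p)$. This tends to $0$ as $P\to\infty$.
\end{proof}

Finally, we show that not all large lengths are regular, and that the dependence on $m$ in Theorem \ref{thm:all} cannot be removed. The proof uses a character with preassigned values. The existence of such characters is classical, see Mills \cite{Mills}, and we include the case that we need.

\begin{theorem}\label{thm:universal}
Let $r\equiv1\pmod4$ be a prime and let $S$ be any subset of $\{1,\dots,r-1\}$. There are infinitely many primes $n$, and for each of them infinitely many primes $q$, such that $k=2r$ and, for $1\le j<r$, the code $\C^{(j)}$ is dually-BCH if and only if $j\in S$.
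\end{theorem}

\begin{proof}
List $S\cup\{0,r\}$ as $0=j_0<j_1<\cdots<j_t=r$. Let $\pi$ be the involution of $\{1,\dots,2r\}$ that maps each interval $(j_{a-1},j_a]$ increasingly onto $(2r-j_a,2r-j_{a-1}]$. For $1\le j<r$, it maps the first $j$ integers onto the last $j$ if and only if $j\in S$. Number the $2r$-th roots of unity as $\epsilon_1=1,\epsilon_2,\dots,\epsilon_{2r}$, in such a way that $\epsilon_{\pi(i)}=-\epsilon_i$.

Put $p_1=1$. By Bertrand's postulate there are consecutive primes $p_2<\cdots<p_{2r}$ with $p_2>r$ and $p_{2r}<p_2^2$. Let $\Gamma\subset\Q^*$ be generated by $-1$ and the primes up to $p_{2r}$. Define a character $\psi$ of $\Gamma$ by
\[
\psi(-1)=-1,\qquad\psi(p)=1\ \text{ for primes }p<p_2,\qquad\psi(p_i)=\epsilon_i .
\]

Let $K=\Q(e^{2\pi i/r})$, which contains the $2r$-th roots of unity. We check that $\psi(a)=1$ whenever $a\in\Gamma$ is a $2r$-th power in $K$. Taking norms shows that $a^{r-1}$, and hence $a$, is an $r$-th power in $\Q$. Thus $\psi(a)^2=1$. The only quadratic subfield of $K$ is $\Q(\sqrt r)$, so $a$ or $ar$ is a square in $\Q$. As $\psi(r)=1$, this gives $\psi(a)^r=1$. Therefore $\psi(a)=1$.

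By Kummer theory, some automorphism of $K(\Gamma^{1/2r})$ over $K$ multiplies $a^{1/2r}$ by $\psi(a)$ for every $a\in\Gamma$. By the Chebotarev density theorem, it is the Frobenius element of infinitely many primes of $K$ of degree one. Let $n>p_{2r}$ be the norm of such a prime. The $2r$-th power residue symbol is then a character $\chi$ modulo the prime $n$ that has order $2r$ and agrees with $\psi$ on $\Gamma$.

By Dirichlet's theorem, infinitely many primes $q$ generate the cyclic group $\ker\chi$. For these $q$, the nonzero cyclotomic cosets are the fibres of $\chi$. A positive integer less than $p_{2r}$ has at most one prime factor that is at least $p_2$, counted with multiplicity. Hence the coset leaders are $p_1<\cdots<p_{2r}$, and $-C_{p_i}=C_{p_{\pi(i)}}$. The result follows from Lemma \ref{lem:crit}.
\end{proof}

By Lemma \ref{lem:crit}, the codes $\C^{(j)}$ with $r<j<2r$ are then determined by symmetry. So, leaving aside the middle index $j=r$, every pattern allowed by this symmetry occurs.

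\begin{example}
Let $q=7$ and $n=19$. The leaders are $1,2,4,5,8,10$, and negation acts by $1\leftrightarrow8$, $2\leftrightarrow5$, $4\leftrightarrow10$. Thus $\C_{(7,19,5)}$ is dually-BCH, and $19$ is not regular. The length $38$ is regular for the same $q$ and $m$, by Example \ref{ex:38}.
\end{example}

\section{Conclusion}\label{sec:end}

For $n=\frac{q^m-1}{\lambda}$ with $m=\ord_n(q)\ge2$, we have obtained the following results.
\begin{itemize}
\item Apart from $(q,n)=(3,13)$ and $(2,31)$, condition \eqref{rule} characterizes the narrow-sense dually-BCH codes when $\gcd(n,q-1)>1$, when $\lambda\mid q^s\pm1$ for some $1\le s<m$, when $3\lambda^2<q^{\lfloor m/2\rfloor}$, and when $m$ is odd and $n>(13m)^m$.
\item For every length, the number of these codes is bounded in terms of $m$. It is at most nine for $n>n_0(m)$, and for fixed $q$ it is one for almost all $n$.
\item Condition \eqref{rule} fails for infinitely many lengths, and the number of these codes has no absolute bound.
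\end{itemize}
Three questions are not settled here. For even $m$, we have not excluded $\min(j,k-j)\in\{2,3,4\}$ for infinitely many $n$. For fixed $q$, we do not know whether infinitely many lengths fail to be regular. Outside the range of Theorem \ref{thm:explicit}, we have no closed description of the lengths with $-1\in C_{\delta_1}$, and Example \ref{ex:38} shows that further such lengths exist.

\end{document}
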